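\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\vrule width 6pt height 6pt depth 0pt \vspace{0.1in}}
\newcommand{\Proof}{{\sc Proof} \hspace{0.2in}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\U}{{\cal U}}
\newcommand{\F}{{\cal F}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\V}{{\bf V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that $\aleph_1<2^{\aleph_0}$ ultrafilters\\ may have null intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartoszy\'nski and Shelah proved that, consistently, fewer than
$2^{\aleph_0}$ ultrafilters on $\omega$ can intersect in a set of measure
zero. We give a short proof, by forcing $\omega_1$ times with the sets
that have positive density along an ultrafilter.
\end{abstract}

This note gives a simpler proof of the main theorem of [BS], which
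answered a question of Fremlin. It uses only the strong law of large
numbers and the basic properties of finite support iterations.

Filters on $\omega$ are proper and contain all cofinite sets; in
particular, ultrafilters are non-principal. Subsets of $\omega$ are
regarded as points of $2^\omega$, which carries the fair coin measure
$\mu$. In a forcing notion, $q\leq p$ means that $q$ is the stronger
condition.

\section{Introduction}

We first recall what is known about the size of an intersection of
filters. These results are background and are not needed in the proof.
A fuller account is in [BS, Section 1].

\begin{theorem}[Sierpi\'nski {[S]}]
No ultrafilter on $\omega$ is measurable or has the Baire property. $\QED$
\end{theorem}

The failure of the Baire property survives every intersection of size
less than the continuum.

\begin{theorem}[Plewik {[P]}]\label{plewik}
If $0<\kappa<2^{\aleph_0}$ and $\F_\xi$, $\xi<\kappa$, are ultrafilters,
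then $\bigcap_{\xi<\kappa}\F_\xi$ lacks the Baire property. $\QED$
\end{theorem}

Nonmeasurability survives countable intersections.

\begin{theorem}[Talagrand {[T]}]\label{talagrand}
Countably many nonmeasurable filters always have a nonmeasurable
intersection. $\QED$
\end{theorem}

Fremlin showed that under Martin's Axiom this fails for $\aleph_1$
nonmeasurable filters (see [BS, Theorem 1.5]). Bartoszy\'nski and Shelah
showed that it can fail for $\aleph_1$ ultrafilters while
$2^{\aleph_0}>\aleph_1$, so that the measure version of
Theorem~\ref{plewik} is not provable in ZFC. By Theorem~\ref{talagrand},
the number $\aleph_1$ is the least possible.

We keep their overall plan: a ccc iteration of length $\omega_1$ over a
model of $\neg$CH adds ultrafilters which together cover a set of measure
one. The idea of judging the size of a set along an auxiliary ultrafilter
is also theirs. In [BS] a condition is a finite family $q$ of sets whose
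intersection has relative size greater than $3^{-|q|}$ in a suitable
sense, and each step of the iteration is a countable product of such
forcings. Most of the work there goes into the chain condition for this
product. It takes a second moment inequality, followed by a combinatorial
argument for finite powers.

Two changes remove that work. First, our conditions are single sets,
required only to have positive density along an ultrafilter. This density
is additive, so the chain condition is immediate. Second, we take no
products. Each step adds just one filter, and a given set is caught at
some later step by genericity.

The forcing itself is not new. Densities along ultrafilters are classical
(see [BFPR]), as is the chain condition for algebras with a strictly
positive measure. The corresponding quotients of the power set of $\omega$
occur in Farah's analysis of forcing with sets of positive upper density
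[Fa]. Coverings of such algebras by few ultrafilters are studied by
Kamburelis [K] and in Fremlin's treatise [Fr, \S\S523--524]. We use no
result from these works.

\section{Covering the sets of density one half}

We now prove the theorem of [BS], in the form that their argument also
yields.

\begin{theorem}[Bartoszy\'nski, Shelah {[BS]}]\label{main}
Every model $\V$ of ${\rm ZFC}+2^{\aleph_0}>\aleph_1$ has a ccc extension
in which $2^{\aleph_0}>\aleph_1$ and there are ultrafilters $\F_\xi$,
$\xi<\omega_1$, with
$$\mu\Bigl(\bigcap_{\xi<\omega_1}\F_\xi\Bigr)=0 .$$
In particular, it is consistent with ZFC that fewer than $2^{\aleph_0}$
ultrafilters have an intersection of measure zero.
\end{theorem}
\Proof
Let
$$A=\left\{X\subseteq\omega:\lim_{n\to\infty}\frac{|X\cap n|}{n}=\frac12\right\}.$$
This set is closed under complements, and $\mu(A)=1$ by the strong law of
large numbers. In each model, $A$ denotes the set given by this
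definition. Membership in $A$ is absolute.

For an ultrafilter $\U$ and $X\subseteq\omega$ put
$$d_\U(X)=\lim_{n\to\U}\frac{|X\cap n|}{n}.$$
Limits along $\U$ are linear and extend ordinary limits. So $d_\U$ is a
finitely additive probability measure on all subsets of $\omega$, equal
to $0$ on finite sets and to $1/2$ on members of $A$. Let
$$\Q_\U=\{X\subseteq\omega:d_\U(X)>0\},$$
with $X\leq Y$ iff $X\subseteq Y$. Every condition is an infinite set, and
$A\subseteq\Q_\U$.

\begin{lemma}\label{ccc}
$\Q_\U$ is ccc.
\end{lemma}
\Proof
If $X$ and $Y$ are incompatible then $d_\U(X\cap Y)=0$, since otherwise
$X\cap Y$ would extend both. Hence, for distinct members $X_1,\dots,X_m$
of an antichain,
$$d_\U(X_1)+\dots+d_\U(X_m)=d_\U(X_1\cup\dots\cup X_m)\leq1 .$$
Thus for each $k\geq1$ the antichain has at most $k$ members with
$d_\U(X)\geq1/k$, and so it is countable. $\QED$

In $\V$, form the finite support iteration
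$\langle\PP_\xi,\dot\Q_\xi:\xi<\omega_1\rangle$ in which $\dot\Q_\xi$
names $\Q_{\dot\U_\xi}$, where $\dot\U_\xi$ is any $\PP_\xi$-name for an
ultrafilter. Let $\PP$ be its limit. A condition is a finite function $p$
with $\dom(p)\subseteq\omega_1$ such that
$\Vdash_\xi p(\xi)\in\dot\Q_\xi$ for all $\xi\in\dom(p)$; names forced to
be equal are identified. We have $q\leq p$ iff $\dom(q)\supseteq\dom(p)$
and $q{\restriction}\xi\Vdash_\xi q(\xi)\subseteq p(\xi)$ for all
$\xi\in\dom(p)$.

Let $G$ be $\PP$-generic over $\V$, and let $G_\xi=G\cap\PP_\xi$.
A finite support iteration of ccc forcings is ccc [J, Chapter 16], so
$\PP$ is ccc by Lemma~\ref{ccc}. It follows that cardinals are preserved,
and hence $2^{\aleph_0}>\aleph_1$ in $\V[G]$. It also follows that every
subset of $\omega$ in $\V[G]$ has a name involving only countably many
conditions, and so belongs to $\V[G_\alpha]$ for some $\alpha<\omega_1$.

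Work in $\V[G]$. For $\xi<\omega_1$ let
$$H_\xi=\{p(\xi)[G_\xi]:p\in G,\ \xi\in\dom(p)\}.$$
Finitely many conditions in $G$ have a common extension in $G$. Therefore
the intersection of finitely many members of $H_\xi$ contains a member of
$H_\xi$, and is infinite. Choose an ultrafilter $\F_\xi\supseteq H_\xi$.

\begin{lemma}\label{cover}
In $\V[G]$ we have $A\subseteq\bigcup_{\xi<\omega_1}\F_\xi$.
\end{lemma}
\Proof
Let $X\in A$. Fix $\alpha<\omega_1$ and a $\PP_\alpha$-name $\dot X$ with
$\dot X[G_\alpha]=X$. We may assume that $\Vdash_\alpha\dot X\in A$, by
letting $\dot X$ name the set of even numbers wherever this fails. For
every $\xi\geq\alpha$ we then have $\Vdash_\xi\dot X\in A\subseteq\dot\Q_\xi$.

Given $p\in\PP$, choose $\xi\geq\alpha$ above all elements of $\dom(p)$.
Then $p\cup\{\langle\xi,\dot X\rangle\}$ is a condition extending $p$. So
the set
$$\{q\in\PP:q(\xi)=\dot X\mbox{ for some }\xi\in\dom(q)\setminus\alpha\},$$
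which belongs to $\V$, is dense. Since $G$ meets it,
$X\in H_\xi\subseteq\F_\xi$ for some $\xi$. $\QED$

It remains to take complements. If $X\in A$ then $\omega\setminus X\in A$,
so by Lemma~\ref{cover} some $\F_\xi$ contains $\omega\setminus X$ and
therefore omits $X$. Thus $\bigcap_{\xi<\omega_1}\F_\xi$ is disjoint from
$A$. As $\mu(A)=1$ in $\V[G]$, the intersection has measure zero. $\QED$

\end{document}
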